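\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\KK}{\mathbb K}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Wandering Fatou disks in every degree]{Wandering Fatou disks in every degree and the sharp rate of attraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Peters and Vivas found attracting polynomial skew-products with a vertical disk whose orbit avoids all fattened Fatou components of the invariant fiber. Their construction requires a critical point of local degree at least four and an exact resonance.

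We show that every polynomial with a critical point that lands on a repelling cycle is the fiber map of such a skew-product. In particular there are quadratic examples, and a subhyperbolic polynomial occurs if and only if it is not hyperbolic. Almost every non-hyperbolic real quadratic polynomial occurs as well, and for these no resonance is needed.

For a large class of polynomials we also find the exact threshold for the rate at which the fiber maps may converge. With one critical point of local degree $d$ and Lyapunov exponent $\chi$, it equals $e^{-(d-1)\chi}$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This article concerns the dynamics near the attracting fiber $\{t=0\}$ of a skew-product
\begin{equation}\label{eq:F}
F(t,z)=(\alpha t,\;p(z)+q(t)),\qquad 0<|\alpha|<1.
\end{equation}
Here $p$ is a polynomial of degree at least $2$ with Julia set $J$, and $q$ is a non-zero polynomial with $q(0)=0$. Each Fatou component of $p$ lies in a Fatou component of $F$, which is called \emph{fattened}. A disk in a fiber $\{t=t_0\}$ is a \emph{wandering Fatou disk} if its orbit is bounded and meets no fattened component. The starting point is a result on super-attracting fibers.

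\begin{thm}[Lilov \cite{Lilov}]\label{thm:lilov}
A polynomial skew-product whose fiber maps have constant degree has no wandering Fatou disks in the basin of a super-attracting invariant fiber.
\end{thm}

Peters and Vivas \cite{PV} proved that this fails for some maps \eqref{eq:F}. In their examples a critical point of local degree at least $4$ lands on a repelling fixed point with multiplier $\lambda$, the base multiplier is $\alpha=1/\lambda$, and $q$ satisfies a degeneracy condition. The later work that we know of goes in the opposite direction. Ji \cite{Ji} extended Theorem \ref{thm:lilov} to sufficiently small $|\alpha|$. Peters and Smit \cite{PS} showed for subhyperbolic $p$ that almost every fiber is free of wandering Fatou disks, and noted that only resonant examples were known. Ji and Shen \cite{JS} ruled out wandering Fatou components for unicritical $p$.

We ask which polynomials $p$ admit wandering Fatou disks, and how strong the attraction can be. If $q$ vanishes to order $\nu$ at $0$, the fiber maps along an orbit converge to $p$ like $|\alpha|^{\nu n}$. We therefore call
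$$
\kappa=|\alpha|^\nu
$$
the \emph{rate} of $F$. A critical point $c$ of local degree $d_c\ge2$ has \emph{positive exponent} if the limit
$$
\chi(c)=\lim_{j\to\infty}\frac1j\log|(p^j)'(p(c))|
$$
exists and lies in $(0,\infty)$. In that case $c\in J$, and we put
$$
\kappa(c)=e^{-(d_c-1)\chi(c)}.
$$
If $c$ lands on a repelling cycle of period $\ell$ and multiplier $\lambda$ without meeting another critical point, then $\kappa(c)=|\lambda|^{-(d_c-1)/\ell}$.

\begin{thm}\label{thm:main}
Let $p$ be any polynomial with a critical point $x_0$ that lands on a repelling cycle with multiplier $\lambda$, without meeting another critical point. For every open interval $W\subset(\kappa(x_0),1)$ there is an $\alpha_0<1$ with the following property. Suppose that $\alpha_0<|\alpha|<1$ and $\alpha^s\lambda^r=1$ for some positive integers $r,s$. If $J$ lies in a line, suppose also that $\alpha>0$. Then there is a polynomial $q$ for which $F$ has rate in $W$ and has a wandering Fatou disk. The orbit of the disk accumulates at the repelling cycle.
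\end{thm}

Such $\alpha$ always exist, and they are dense in the annulus unless $J$ lies in a line. If a critical orbit that lands on a repelling cycle contains several critical points, the theorem applies to the last one. Nothing is assumed about the other critical orbits.

For real maps we can drop both the resonance and the preperiodicity.

\begin{thm}\label{thm:real}
Let $p(z)=z^d+c$ with $d$ even and $c\in\RR$, and suppose that $x_0=0$ has positive exponent. Alternatively, let $\pm p$ be a Chebyshev polynomial and $x_0$ one of its critical points. For every open interval $W\subset(\kappa(x_0),1)$ there is an $\alpha_0<1$ such that for every $\alpha\in(\alpha_0,1)$ there is a real polynomial $q$ for which $F$ has rate in $W$ and has a wandering Fatou disk.
\end{thm}

The constant $\kappa(x_0)$ cannot be improved.

\begin{thm}\label{thm:sharp}
Suppose that every critical point of $p$ either has positive exponent or converges to an attracting cycle or to $\infty$. If the rate of $F$ is less than $\kappa(c)$ for every critical point $c\in J$, then $F$ has no wandering Fatou disks.
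\end{thm}

Since $\kappa\le|\alpha|$, this gives an explicit constant in Ji's theorem for these maps.

\begin{cor}\label{cor}
Let $\mathcal R(p)\subset(0,1)$ be the set of rates of the maps \eqref{eq:F} that have a wandering Fatou disk.
\begin{enumerate}
\item If $p$ is subhyperbolic, then $\mathcal R(p)$ is empty if and only if $p$ is hyperbolic.
\item If $p$ is subhyperbolic but not hyperbolic, and no critical point in $J$ is eventually mapped to another one, then $\overline{\mathcal R(p)}=[\min_c\kappa(c),1]$.
\item For Lebesgue almost every $c\in\RR$, either $p(z)=z^2+c$ is hyperbolic and $\mathcal R(p)$ is empty, or $\overline{\mathcal R(p)}=[e^{-\chi(0)},1]$.
\end{enumerate}
\end{cor}

Parts (1) and (2) are immediate from Theorems \ref{thm:main} and \ref{thm:sharp}. Part (3) follows from Theorems \ref{thm:real} and \ref{thm:sharp}, because Avila and Moreira proved that the critical point has positive exponent for almost every non-hyperbolic $c$; see \cite[Theorem A]{AM1} and \cite[Corollary 1.1]{AM2}. For example, the threshold is $1/4$ for $z^2-2$ and $2^{-5/4}$ for $z^2+i$. For $2(z+1)^4-2$, where \cite{PV} obtains the rate $1/8$, it is $1/512$.

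Some arithmetic condition on $\alpha$ is needed in Theorem \ref{thm:main}: for $z^2-2$ there are no wandering Fatou disks unless $\arg\alpha\in\pi\mathbb Q$ (Proposition \ref{prop:arg}). Our polynomials $q$ vanish to high order. Thus the threshold is sharp for the rate, but we do not determine the optimal bound on $|\alpha|$ when $q'(0)\ne0$. When $p$ is subhyperbolic or unicritical, the disks lie in the Julia set of $F$ by \cite{PS,JS}.

As in \cite{PV}, we find small disks around the critical point that are mapped into each other at geometrically growing times. There, a single resonance produces all the returns at once, and the times double. This is too fast for a simple critical point. We instead choose the returns one at a time, and correct finitely many coefficients of $q$ after each choice.

Section 2 contains background. In Section 3 we express a return of the critical point as an interpolation condition on $q$. In Section 4 we show that there are enough returns to choose from. The disks are constructed in Section 5, and the non-existence results are proved in Section 6.

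\section{Background}

Given a fiber $\{t=t_0\}$, we write $f_n(z)=p(z)+q(\alpha^nt_0)$ for the map applied at time $n$. The following observation is essentially contained in \cite[Section 5]{PV}.

\begin{lemma}\label{lem:wander}
Let $x_0\in J$ be a critical point, and let $D$ be a vertical disk with bounded orbit on which a subsequence $F^{n_k}$ converges to $(0,x_0)$. Then $D$ is a wandering Fatou disk.
\end{lemma}

\begin{proof}
Suppose that $F^j(D)$ meets a fattened component $\Omega$. A subsequence of the second coordinates of $F^{n_k-j}$ converges on $\Omega$. The finite values of the limit lie in the filled Julia set of $p$, and one of them is the boundary point $x_0$. So the limit is constant. But by Sullivan's theorem and the classification of periodic components, a constant limit in $J$ on a Fatou component of $p$ is a parabolic periodic point, which cannot be critical.
\end{proof}

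We use two known results. The first applies because a polynomial as in Theorem \ref{thm:sharp} satisfies the Collet--Eckmann condition and has no parabolic cycles.

\begin{thm}[\cite{GS,PRS}]\label{thm:shrink}
Let $p$ be as in Theorem \ref{thm:sharp}. Then its Fatou set is a union of attracting basins. Moreover, there are $r_0,\xi\in(0,1)$ and $C>0$ such that for all $y\in J$ and $j\ge0$, each component of $p^{-j}(B(y,r_0))$ has diameter at most $C\xi^j$.
\end{thm}

\begin{thm}[\cite{EvS}]\label{thm:EvS}
If a non-empty relatively open subset of $J$ lies in a smooth curve, then $J$ lies in a line or a circle. If $J$ is a segment, then $p$ is affinely conjugate to a Chebyshev polynomial or its negative.
\end{thm}

The circle does not occur when $J$ contains a critical point. Indeed, $p$ would commute with the reflection in the circle, and hence be conjugate to a monomial.

Let $P$ be the union of the forward orbits of the critical values. A repelling point of period $\ell$ and multiplier $\sigma$ has an entire Koenigs map $\Psi$, which sends $0$ to this point and satisfies $\Psi'(0)\ne0$ and $\Psi(\sigma w)=p^\ell(\Psi(w))$. The image of $\Psi$ contains $J$, and its critical values lie in $P$. If $J\subset\RR$ and $\Psi'(0)\in\RR$, then $\Psi$ is real and $\Psi^{-1}(J)\subset\RR$.

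Now let $x_0$ be a critical point with local degree $d$ and positive exponent $\chi$. Put
$$
v=p(x_0),\qquad v_j=p^j(v),\qquad M_j=(p^j)'(v).
$$
Then $|M_j|=e^{\chi j+o(j)}$, and hence
\begin{equation}\label{eq:slow}
0\neq|p'(v_j)|=e^{o(j)}.
\end{equation}
We need a version of the binding argument of Benedicks and Carleson \cite{BC}, which was applied to skew-products in \cite{JS}.

\begin{lemma}\label{lem:bind}
Let $0<\ep<1$, let $\Delta>0$ be small enough, and let $j\le(1-\ep)\chi^{-1}\log(1/\Delta)$. If $z_{i+1}=p(z_i)+q_i$ with $|z_0-v|\le\Delta$ and $|q_i|\le\Delta$, then
$$
z_j-v_j=M_j\Big(z_0-v+\sum_{i<j}\frac{q_i}{M_{i+1}}+O(\Delta^{1+\ep/2})\Big).
$$
If $(z_i')$ is another such sequence with the same $q_i$, then both $(z_j-z_j')/(z_0-z_0')$ and $\prod_{i<j}p'(z_i)$ are of the form $M_j(1+O(\Delta^{\ep/2}))$.
\end{lemma}

\begin{proof}
Let $C=2\sum_{i\ge0}|M_i|^{-1}$. For $i\le j$ we have $|M_i|\le\Delta^{-1+7\ep/8}$ and $|p'(v_i)|\ge\Delta^{\ep/8}$. So on the closed disk of radius $C\Delta|M_i|$ about $v_i$, all derivatives and difference quotients of $p$ equal $p'(v_i)(1+O(\Delta^{3\ep/4}))$. A product of at most $j$ of these error factors is $1+O(\Delta^{\ep/2})$. By induction on $i$, the first formula holds for $z_i$, and $z_i$ lies in this disk. The other statements follow by multiplying the estimates.
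\end{proof}

\section{Returns of the critical point}

We prove Theorems \ref{thm:main} and \ref{thm:real} together, with $t_0=1$. An affine change of the variable $z$ preserves the form \eqref{eq:F}. So if $J$ lies in a line, we may assume that $J\subset\RR$, and then $p$ is real. By Theorem \ref{thm:EvS} there are two cases to consider.
\begin{itemize}
\item The \emph{interval case}: $p$ and $\alpha$ are as in Theorem \ref{thm:real}.
\item The \emph{preperiodic case}: $p$ and $\alpha$ are as in Theorem \ref{thm:main}, and $J$ is not a segment.
\end{itemize}
Put $\KK=\RR$ in the interval case and whenever $J\subset\RR$. Otherwise put $\KK=\CC$. Thus $\alpha>0$ if $\KK=\RR$.

We fix a point $x_*$ and $b\ge0$ with $p^b(x_*)=x_0$. If $\KK=\RR$ we take $x_*=x_0$ and $b=0$. If $\KK=\CC$ we take $x_*\notin P$. This is possible because $x_0$ is not periodic, so each critical orbit contains only finitely many of its iterated preimages. We also have $x_*\notin P$ when $J\subset\RR$. Otherwise an iterate of $p$ would have local degree at least $4$ at a point of $J$, and $J$ could not be real near that point.

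Write $x_i=p^{b-i}(x_*)$ for $0\le i\le b$. Let $i_0$ be the least $i\ge1$ for which $x_i$ is critical, and define
$$
T(\zeta)=\sum_{j\ge0}\frac{\zeta^j}{M_j},\qquad T_0(\zeta)=\sum_{j<i_0}\frac{\zeta^j}{(p^j)'(x_{i_0-1})}.
$$
If there is no such $i_0$, put $T_0=1$. The series $T$ also appears in \cite{JS}. The product $TT_0$ is holomorphic near the closed unit disk and equals $1$ at the origin. After shrinking $W$ we may therefore assume that $TT_0(\zeta)\ne0$ whenever $|\zeta|\in W$.

Fix a compact interval $W_0\subset W$ with non-empty interior, and assume from now on that $\kappa=|\alpha|^\nu\in W_0$. Put
$$
\theta=\chi^{-1}\log(1/\kappa).
$$
The inequality $\kappa>\kappa(x_0)$ says that $1+\theta<d$. So we can fix $\beta_1,\beta_2$ with
$$
1<\beta_1<1+\theta<\beta_2<d\qquad\text{for all }\kappa\in W_0.
$$

Let $g,N\ge1$ be integers with $|\alpha|^{\nu+g+N}\in W$. Our parameters are the polynomials
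$$
h(t)=\sum_i h_it^i=h_0+t^gR(t),\qquad \deg R<N.
$$
We identify $h$ with $(h_0,R)$, and write $\|\cdot\|$ for the largest modulus of a coefficient. To $h$ we associate
$$
q(t)=\sum_i\frac{h_i\,t^{\nu+i}}{T(\alpha^{\nu+i})},
$$
so that
\begin{equation}\label{eq:T}
\sum_{j\ge0}\frac{q(\alpha^{n+j})}{M_j}=\alpha^{\nu n}h(\alpha^n).
\end{equation}
We let $h$ vary in $\mathcal B=B\times\{\|R\|<2\}$, where $B$ is an open disk with $0\notin\overline B$, to be chosen in Section 4.

In Sections 3 to 5 it is important that the exponents $\ep,\gamma,\gamma_1,\delta$ do not depend on $\alpha,\nu,g,N$. Multiplicative constants, and the meaning of ``$n$ large'', may depend on all of these.

\begin{defn}
An \emph{$\ep$-return at time $n$} is a point $y$ with $p^m(y)=x_*$ for some $m$, such that $w=\alpha^{-\nu n}(y-v)$ lies in $B$, $|m-\theta n|\le\ep\theta n$, and
\begin{equation}\label{eq:ret}
|(p^{j-i})'(p^i(y))|\ge\kappa^{\ep n}\qquad\text{for }0\le i\le j\le m.
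\end{equation}
We call $w$ its \emph{value} and $n'=n+1+m+b$ its \emph{arrival time}.
\end{defn}

\begin{lemma}\label{lem:connect}
There are $\ep,\gamma>0$ such that the following holds for every $\ep$-return at a large time $n$. The arrival time satisfies $\beta_1n\le n'\le\beta_2n$. There is a holomorphic function on $\mathcal B$ of the form
$$
G(h)=h(\alpha^n)-w+E(h),\qquad |E|\le\kappa^{\gamma n},
$$
such that $f_{n'-1}\circ\dots\circ f_{n+1}$ maps $f_n(x_0)-\alpha^{\nu n}G(h)$ to $x_0$, along an orbit within distance $1$ of $J$. If $\KK=\RR$ and $y,h$ are real, then $G(h)$ is real.
\end{lemma}

\begin{proof}
Put $c_0=(\deg p)^{-b}$. Take $\ep\le\min(c_0/8,\theta/6)$ for all $\kappa\in W_0$, and so small that the bounds on $n'$ hold. We construct the orbit backwards from $x_0$ at time $n'$, holomorphically in $h$. Note that $|q(\alpha^j)|$ is comparable to $\kappa^j$ for large $j$, uniformly on $\mathcal B$.

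First we find points $\zeta_i$ near $x_i$ with $\zeta_0=x_0$ and $f_{n'-i}(\zeta_i)=\zeta_{i-1}$. For $i<i_0$ we use the local inverse of $p$. For $i=i_0$ the equation becomes
$$
p(\zeta_{i_0})-p(x_{i_0})=-q(\alpha^{n'-i_0})\big(T_0(\alpha^\nu)+o(1)\big).
$$
The right side has no zeros on the convex set $\mathcal B$, so it has holomorphic roots, and we can solve for $\zeta_{i_0}$. From then on $|\zeta_i-x_i|$ is at least a constant times $\kappa^{n'/2}$. This dominates the perturbations, so we can solve in the same way at any further critical point. In all cases we obtain $\zeta_b=x_*+O(\kappa^{c_0n})$.

Next write $y_j=p^j(y)$. We look for points $y_j+u_j$ at time $n+1+j$, starting from $u_m=\zeta_b-x_*$. Put $\omega_j=u_{j+1}-q(\alpha^{n+1+j})$. If $|\omega_j|/|p'(y_j)|^2$ is small, the local inverse of $p$ gives
$$
u_j=\frac{\omega_j}{p'(y_j)}\Big(1+O\Big(\frac{|\omega_j|}{|p'(y_j)|^2}\Big)\Big).
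$$
By \eqref{eq:ret} and downward induction, $u_j=O(\kappa^{(c_0-\ep)n})$ and each error factor is $1+O(\kappa^{(c_0-3\ep)n})$. Therefore
$$
u_0=\frac{\Pi_mu_m}{(p^m)'(y)}-\sum_{j=1}^m\frac{\Pi_j\,q(\alpha^{n+j})}{(p^j)'(y)},\qquad \Pi_j=1+O(\kappa^{c_0n/2}).
$$

Apply Lemma \ref{lem:bind} to the first $\lfloor(1-\ep)\theta n\rfloor$ iterates of $y$, and \eqref{eq:ret} to the others. This gives $|(p^m)'(y)|\ge\kappa^{-(1-3\ep)n}$, so the first term is $O(\kappa^{n+c_0n/2})$. For $j\le\theta n/3$ the same lemma gives $(p^j)'(y)=M_j(1+O(\kappa^{n/4}))$. By \eqref{eq:ret}, the terms with $j>\theta n/3$ add up to $O(\kappa^{n+\theta n/6})$. Hence, if $\gamma<\min(c_0/2,1/4,\theta/6)$ on $W_0$, then
$$
u_0=-\sum_{j\ge1}\frac{q(\alpha^{n+j})}{M_j}+o(\kappa^{n+\gamma n}).
$$
By \eqref{eq:T}, the function $G=\alpha^{-\nu n}(v+q(\alpha^n)-y-u_0)$ has the required form. If $\KK=\RR$ and the data are real, every step of the construction is real.
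\end{proof}

\section{Small differences in the Julia set}

By Lemma \ref{lem:connect}, we need $h(\alpha^n)$ to be close to the value of a return for infinitely many $n$. So both $h(\alpha^n)$ and its limit $h_0$ must be close to the set of values, although their difference is already nearly determined by earlier choices. The following proposition makes this possible.

\begin{prop}\label{prop:targets}
There are a disk $B$ with $0\notin\overline B$, a non-empty compact set $\Lambda\subset B\cap\KK$, and constants $C>0$ and $0<\gamma_1\le1$ with the following properties.
\begin{enumerate}
\item[(i)] If $w_0\in\Lambda$, $0<r\le1$ and $u\in\KK$ with $|u|\le r$, then there are $w,w'\in\Lambda$ with
$$
|w-w_0|\le r\qquad\text{and}\qquad|w'-w-u|\le C|u|(|u|/r)^{\gamma_1}.
$$
\item[(ii)] For every $\ep>0$ there is a $\delta>0$ as follows. For each $\alpha$ and $\nu$ as in Section 3 there is an integer $s\ge1$ such that, for all large $n\in s\NN$ and all $w\in\Lambda$, some $\ep$-return $y\in\KK$ at time $n$ has value within $\kappa^{\delta n}$ of $w$ and arrival time in $s\NN$.
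\end{enumerate}
\end{prop}

\begin{proof}[Proof in the interval case]
We claim that there is a forward invariant interval $I\subset J\cap\RR$ containing $x_0$, in which every subinterval $Y$ of length $|Y|<1/2$ contains a point that reaches $x_0$ in $O(\log(1/|Y|))$ steps. For Chebyshev polynomials, take $I=J$ and use the semiconjugacy given by the cosine. For $z^d+c$, let $I$ be the interval of real points with bounded orbit. It lies in $J$ by Theorem \ref{thm:shrink}. If no point of $Y$ reaches $0$ in fewer than $j$ steps, then $p^j$ is monotone on $Y$. Cutting $p^j(Y)$ into boundedly many intervals shorter than $r_0$ gives $|Y|=O(\xi^j)$. This proves the claim.

Suppose that $I$ contains points to the right of $v$; the other case is symmetric. Take $\Lambda=[4,5]$, $B=B(9/2,1)$ and $s=1$. Property (i) is clear.

For (ii), let $Y=v+\kappa^n[w-\kappa^{\delta n},w+\kappa^{\delta n}]$ and $m_1=\lfloor(1-\delta)\theta n\rfloor$. By Lemma \ref{lem:bind}, $|p^{m_1}(Y)|\ge\kappa^{3\delta n}$. So some $y\in Y$ satisfies $p^m(y)=x_0$ with $0\le m-m_1\le C_1\delta n$, where $C_1$ depends only on $p$ and $W_0$.

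It remains to check \eqref{eq:ret}. For $j\le m_1$ the derivative is at least $|M_j/M_i|/2\ge e^{-o(n)}$. For larger $j$, note that $B(x_0,\kappa^{\delta n})$ contains no critical value of $p^m$. This follows from \eqref{eq:slow} for $z^d+c$, and is clear for Chebyshev polynomials. The inverse branches on this disk are uniformly bounded, so Cauchy's estimate gives $|(p^{m-i})'(p^i(y))|\ge\kappa^{2\delta n}$. Removing the last $m-j\le C_1\delta n$ factors costs at most $(\max_J|p'|)^{C_1\delta n}$. So $y$ is an $\ep$-return if $\delta$ is small.
\end{proof}

For the rest of this section we are in the preperiodic case. Choose a repelling periodic point $z_*\notin P$, with multiplier $\sigma$ and Koenigs map $\Psi$, normalized by $\Psi'(0)=1$. Put $Z=\Psi^{-1}(J)$. A \emph{branch} is a univalent germ $\vp$ at $0$ such that $\Psi(\sigma^j\vp(w))=\Psi(w)$ for some $j\ge0$. Multiplication by $\sigma^{-1}$ preserves the class of branches, and so does composition, where it is defined. Since $z_*\notin P$, every solution of $\Psi(\sigma^jw)=z_*$ is the value at $0$ of a branch. These values are therefore dense in $Z$. If $\KK=\RR$, all branches are real.

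The next argument is similar to one in \cite{EvS}.

\begin{lemma}\label{lem:branches}
There is a branch $\vp$ with $\vp''(0)\ne0$. There are also branches $\vp_1,\vp_2,\vp_3$ whose values at $0$ are distinct, and not collinear if $\KK=\CC$.
\end{lemma}

\begin{proof}
If $\KK=\CC$, then $Z$ does not lie in a line by Theorem \ref{thm:EvS}. This gives the second statement. In neither case is $Z$ an entire line, since $J=\Psi(Z)$ would then be a segment.

Suppose that every branch has vanishing second derivative at $0$. Take a branch with $\Psi\circ\vp=\Psi$ and $\vp(0)\ne0$. Applying the assumption to $\vp(\sigma^{-L}\vp(w))$ shows that $\vp''(\sigma^{-L}\vp(0))=0$ for all large $L$. So $\vp$ is affine. The map $\sigma\vp(w/\sigma)$ also preserves $\Psi$ and has the same linear part. Hence $\Psi$ has the non-zero period $(\sigma-1)\vp(0)$.

Let $H$ be the Green function of $p$ composed with $\Psi$. Then $H(\sigma w)$ is a constant multiple of $H(w)$, so the closed group of periods of $H$ is invariant under $\sigma^{\pm1}$. This group is thus not discrete, and it is not $\CC$. It therefore contains exactly one line through $0$, and $\sigma$ is real. Being subharmonic, $H$ is a convex function of the coordinate transverse to this line. Its zero set is invariant under $\sigma$, so it is a line or a half-plane. Its boundary $Z$ is then a line, a contradiction.
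\end{proof}

Let $U=B(0,\rho_0)$ be a small disk. Multiply the $\vp_i$ by a common power of $\sigma^{-1}$ so that $\rho_0/(2|\sigma|)\le\max|\vp_i(0)|\le\rho_0/2$. This does not change the shape of the triple. So there is a $c_1>0$, independent of $\rho_0$, with
\begin{equation}\label{eq:triangle}
\max_{i,j}\big|\re\omega(\vp_i(0)-\vp_j(0))\big|\ge c_1|\omega|\rho_0\qquad\text{for all }\omega\in\KK.
\end{equation}
For large $L$, define six univalent contractions of $U$ by
$$
S_{i,0}(z)=\vp_i(\sigma^{-L}z),\qquad S_{i,1}(z)=\vp_i(\sigma^{-L}\vp(z)),\qquad i=1,2,3.
$$
We call the indices $a=(i,j)$ letters, and write $\bar a=(i,1-j)$. For a word $\mathbf a$, let $S_{\mathbf a}$ be the corresponding composition, and put $\tau_{\mathbf a}=\log S_{\mathbf a}'$ and $\ell_{\mathbf a}=\diam S_{\mathbf a}(U)$. Let $X\subset\KK$ be the attractor, and let $\mu=\max_a\sup_U|S_a'|$.

As $L\to\infty$ we have $\mu\to0$, $S_{i,j}\to\vp_i(0)$, $\tau_{i,0}'\to0$ and $\tau_{i,1}'\to\vp''/\vp'$, uniformly on $U$. In particular $|\tau_{\mathbf a}'|\le C_0$ for all words, with $C_0$ independent of $\rho_0$ and of large $L$.

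Put $\Delta_a=\tau_a-\tau_{\bar a}$. If $\rho_0$ is small and $L$ is large, then $(\Delta_a\circ S_{\mathbf a})'$ is constant on $U$ up to an arbitrarily small relative error, and its modulus is comparable to $\ell_{\mathbf a}/\rho_0$. By \eqref{eq:triangle} we can thus fix $\rho_0$ and $c_2>0$ so that the following holds for all large $L$. For every word $\mathbf a$, all letters $a,a_1$, and all $z\in X$ and $\omega\in\KK$, there is a letter $a_2$ with
\begin{equation}\label{eq:NC}
\big|\re\omega\big(\Delta_a(S_{\mathbf a}S_{a_1}z)-\Delta_a(S_{\mathbf a}S_{a_2}z)\big)\big|\ge c_2|\omega|\ell_{\mathbf a}.
\end{equation}
We now fix $L$ so large that also $\mu\le1/8$ and $32C_0\mu\le c_2$.

Let $z_1\in X$ be the fixed point of $S_{1,0}$, and let $\vartheta$ be its multiplier. Let $\mathbb T$ be the torus $\CC^*/\vartheta^\ZZ$ if $\KK=\CC$, and the circle $\RR^*/\{\pm\vartheta^j\}$ if $\KK=\RR$. The next lemma is proved by Dolgopyat's method \cite{Do}. Stronger estimates in related settings are due to Oh and Winter \cite{OW} and to Algom, Rodriguez Hertz and Wang \cite{ARW}. We include a proof of the version that we need.

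\begin{lemma}\label{lem:dense}
For every $C'>0$ there are $C,\gamma_2>0$ with the following property. Let $Q$ be univalent on $U$, real if $\KK=\RR$, with $|Q''/Q'|\le C'$. Then the numbers $(Q\circ S_{\mathbf a})'(z_1)$, where $\mathbf a$ runs over the words of length $n$, are $Ce^{-\gamma_2n}$-dense in $\mathbb T$.
\end{lemma}

\begin{proof}
The characters of $\mathbb T$ have the form $\zeta\mapsto\exp(i\re(\omega\log\zeta))$, with $\omega$ in a lattice in $\KK$. Fix $0<\eta\le1/C_0$ so small that $\rho=\eta/|\omega|<\rho_0$ for every $\omega\ne0$ in this lattice. Given such an $\omega$, define for smooth functions $f$ on $U$
$$
\mathcal Lf=\frac16\sum_ae^{i\re(\omega\tau_a)}f\circ S_a,\qquad f^\sharp(x)=\frac1{|\omega|}\sup_{B(x,\rho)\cap U}|\nabla f|.
$$
We give the addresses of points of $X$ the uniform Bernoulli measure, and write $\|\cdot\|_2$ for the resulting $L^2$-norm. Then $\frac16\sum_a\|f\circ S_a\|_2^2=\|f\|_2^2$. All constants below are independent of $\omega$.

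For $y\in B(x,\rho)\cap U$ we have $|f(S_ay)|\le|f(S_ax)|+\mu\eta f^\sharp(S_ax)$. Differentiating $\mathcal Lf$ therefore gives
\begin{equation}\label{eq:LY}
\|(\mathcal Lf)^\sharp\|_2\le C_0\|f\|_2+2\mu\|f^\sharp\|_2.
\end{equation}
The quantity $V=\|f\|_2^2-\|\mathcal Lf\|_2^2$ is the mean variance of the six terms of $\mathcal Lf$. So the functions
$$
d_a=e^{i\re(\omega\Delta_a)}f\circ S_a-f\circ S_{\bar a}
$$
satisfy $\|d_a\|_2\le C\sqrt V$.

Given the address of $x\in X$, let $\mathbf a$ be its shortest prefix with $\ell_{\mathbf a}\le\rho$. Then $|\omega|\ell_{\mathbf a}$ is bounded below. Write $x=S_{\mathbf a}S_{a_1}z$, and let $x'=S_{\mathbf a}S_{a_2}z$ be given by \eqref{eq:NC}. The phases $\re(\omega\Delta_a)$ at $x$ and $x'$ differ by at least $c_2|\omega|\ell_{\mathbf a}$, and by at most $2C_0\eta\le2$. Subtracting $d_a(x)$ from $d_a(x')$, we find
$$
\tfrac12c_2|\omega|\ell_{\mathbf a}|f(S_ax)|\le|d_a(x)|+|d_a(x')|+\mu|\omega|\ell_{\mathbf a}\big(f^\sharp(S_ax)+f^\sharp(S_{\bar a}x)\big).
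$$
Only the letter after $\mathbf a$ was changed, so the map $x\mapsto x'$ sends the Bernoulli measure to at most a constant multiple of itself. Dividing by $|\omega|\ell_{\mathbf a}$ and taking the quadratic mean over $x$ and $a$ yields
\begin{equation}\label{eq:var}
\tfrac12c_2\|f\|_2\le C\sqrt V+2\mu\|f^\sharp\|_2.
\end{equation}

Put $\mathcal N(f)=\max(\|f\|_2,\|f^\sharp\|_2/(2C_0))$. By \eqref{eq:LY}, $\|(\mathcal Lf)^\sharp\|_2/(2C_0)\le\frac34\mathcal N(f)$. If $\|f^\sharp\|_2>4C_0\|f\|_2$, then $\|\mathcal Lf\|_2\le\|f\|_2\le\frac12\mathcal N(f)$. Otherwise \eqref{eq:var} gives $c_2\|f\|_2\le4C\sqrt V$. In both cases $\mathcal N(\mathcal Lf)\le(1-c)\mathcal N(f)$ for a constant $c>0$.

Now take $f=\exp(i\re(\omega\log Q'))$. Then $\mathcal N(f)\le C$, and $\mathcal L^nf(z_1)$ is the mean of the character over the numbers $(Q\circ S_{\mathbf a})'(z_1)$. The bounds on $Q''/Q'$ and $\tau'_{\mathbf a}$ show that every $\mathcal L^jf$ is $C|\omega|$-Lipschitz. With $j=\lfloor n/2\rfloor$ we get
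$$
|\mathcal L^nf(z_1)|\le6^{-j}\sum_{|\mathbf a|=j}|\mathcal L^{n-j}f(S_{\mathbf a}z_1)|\le\|\mathcal L^{n-j}f\|_2+C|\omega|\mu^j\le C|\omega|e^{-3\gamma_2n}
$$
for some $\gamma_2>0$. Every ball of small radius $\varrho$ in $\mathbb T$ supports a smooth bump function of mean $1$ whose Fourier coefficients $b_\omega$ satisfy $\sum|\omega||b_\omega|\le C\varrho^{-3}$. The average of this function over our numbers is $1+O(\varrho^{-3}e^{-3\gamma_2n})$. This is positive once $\varrho\ge Ce^{-\gamma_2n}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:targets} in the preperiodic case]
Let $v_k$ lie on the repelling cycle, let $\ell$ be its period, and let $\Phi$ be the Koenigs map at $v_k$ with $\Phi'(0)=M_k$. Then $\Phi=p^k\circ\psi$ near $0$, for a germ $\psi(w)=v+w+O(w^2)$.

Choose $w_*$ with $\Phi(w_*)=z_*$. Since $z_*\notin P$, we have $w_*\ne0$ and $\Phi'(w_*)\ne0$. So there is a univalent germ $\Theta$ with $\Theta(0)=w_*$ and $\Phi\circ\Theta=\Psi$. Put
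$$
B=B(w_*,|w_*|/2),\qquad\Lambda=\Theta(X).
$$
We may assume that $\rho_0$ was chosen so small that $\Psi$ and $\Theta$ are univalent near $\overline U$, and $\Theta(\overline U)\subset B$. If $\KK=\RR$, all these maps are real.

\emph{Proof of} (i). We may assume that $|u|/r$ is small and non-zero, since otherwise $w=w'=w_0$ will do. Let $\mathbf a_0$ be the shortest prefix of an address of $\Theta^{-1}(w_0)$ for which $Q=\Theta\circ S_{\mathbf a_0}$ satisfies $\diam Q(U)\le r$. Then $|Q'|/r$ is bounded below and $|Q''/Q'|$ is bounded above, uniformly in $w_0$ and $r$. Fix $z\in X\setminus\{z_1\}$. By Koenigs' theorem there is a $c_3\ne0$ with
$$
S_{1,0}^j(z)=z_1+c_3\vartheta^j(1+O(|\vartheta|^j)).
$$

Let $n=\lfloor c\log(r/|u|)\rfloor$. Here $c>0$ is so small that $|(Q\circ S_{\mathbf a})'|$ is at least a constant times $(r|u|)^{1/2}$ for all words of length $n$. Lemma \ref{lem:dense} provides such a word and an integer $j$ with
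$$
c_3\vartheta^j(Q\circ S_{\mathbf a})'(z_1)=\pm u\,(1+O(e^{-\gamma_2n})).
$$
Then $|\vartheta|^j=O((|u|/r)^{1/2})$, and in particular $j>0$. The images of $z_1$ and $S_{1,0}^j(z)$ under $Q\circ S_{\mathbf a}$ lie in $\Lambda\cap Q(U)$. Their difference is $\pm u(1+O(e^{-\gamma_2n}+|\vartheta|^j))$. Taken in the appropriate order, they are the required $w$ and $w'$.

\emph{Proof of} (ii). Take $s$ as in Theorem \ref{thm:main}. For $n\in s\NN$ we have $\alpha^{\nu n}=\lambda^{-j}$ with $j\in\NN$ and $j\ell=\theta n$. Every sufficiently high iterate of $\Psi(U)$ covers $J$. So we can fix $s$ consecutive integers $i$ and points $u_i\in U\cap Z$ with $p^i(\Psi(u_i))=x_*$. Since each $S_a$ is a branch, we also have $p^{m_{\mathbf a}}\circ\Psi\circ S_{\mathbf a}=\Psi$, where $m_{\mathbf a}$ is at most a fixed multiple of the length of $\mathbf a$.

Let $\delta<1/2$, and let $\mathbf a$ consist of the first $\lceil\delta n\log(1/\kappa)\rceil$ letters of an address of $\Theta^{-1}(w)$. Put
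$$
\tilde w=\Theta(S_{\mathbf a}u_i),\qquad y=\psi(\lambda^{-j}\tilde w),\qquad m=k+\theta n+m_{\mathbf a}+i.
$$
Then $y\in\KK$ and $p^m(y)=x_*$. Since $\mu\le1/8$, the value of $y$ is $\tilde w+O(\kappa^n)=w+o(\kappa^{\delta n})$. We choose $i$ so that the arrival time is a multiple of $s$. If $\delta$ is small in terms of $\ep$, $p$ and $W_0$, then $|m-\theta n|\le\ep\theta n$ for large $n$.

Finally, we show that the derivatives in \eqref{eq:ret} are bounded below independently of $n$. The four summands of $m$ divide the orbit into four pieces, and it suffices to treat each piece separately. The first and the last have bounded length and stay away from the critical points.

On the second piece, $\Phi$ conjugates $p^\ell$ to multiplication by $\lambda$. As $\Phi'\ne0$ on $\Theta(\overline U)$, the functional equation shows that $|\Phi'|$ is bounded above and below on $\bigcup_{l\ge0}\lambda^{-l}\Theta(U)$. This bounds the derivative between times that are multiples of $\ell$. On the third piece, $\Psi$ conjugates blocks of bounded length to the expanding maps $S_a^{-1}$, which bounds the derivative between the ends of blocks. Any other segment of these two pieces can be extended to one of these by boundedly many steps, and $|p'|$ is bounded on $J$.
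\end{proof}

\section{Vertical Fatou disks}

We can now prove Theorems \ref{thm:main} and \ref{thm:real}. The order in which the constants are chosen matters. Take $\ep,\gamma$ from Lemma \ref{lem:connect}, and $\gamma_1,\delta$ from Proposition \ref{prop:targets}. Choose $c>0$ such that $4c\le\min(\gamma,\delta)$ and $\kappa^{1+2c}\in W$ for all $\kappa\in W_0$. Put
$$
\eta=\tfrac12(1-1/\beta_1),\qquad\delta_1=c\eta\gamma_1/3.
$$
Let $L\ge2$ now denote a Lipschitz constant for $p$ on a disk containing the $2$-neighborhood of $J$. Choose $A>0$ and then $N$ such that
\begin{equation}\label{eq:AN}
L^d\kappa^{A(d-\beta_2)}<1\quad\text{on }W_0,\qquad\qquad\delta_1\beta_1^N\ge dA.
\end{equation}

None of these constants depends on $\alpha$. If $|\alpha|$ is close enough to $1$, there is a $\nu$ with $|\alpha|^\nu\in W_0$, and this $\nu$ is so large that $g=\lfloor c\nu\rfloor$ satisfies $g\ge N$ and $g\eta\gamma_1-N\ge2\delta_1\nu$. This determines $\alpha_0$. Fix such $\alpha$, $\nu$ and $g$. Then $|\alpha|^{\nu+g+N}\in W$, and for $t=\alpha^n$ we have
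\begin{equation}\label{eq:scales}
\max(\kappa^{\gamma n},\kappa^{\delta n})\le|t|^{4g},\qquad|t|^{g\eta\gamma_1-N}\le\kappa^{2\delta_1n}.
\end{equation}

\begin{lemma}\label{lem:induct}
For every sufficiently large $n_1\in s\NN$ there are a parameter $h\in\mathcal B$ and $\ep$-returns at times $n_1,n_2,\dots$ such that the $k$-th return has arrival time $n_{k+1}$, and its function $G_k$ from Lemma \ref{lem:connect} satisfies
$$
|G_k(h)|\le C\kappa^{dAn_k}.
$$
The constant $C$ does not depend on $k$ or $n_1$.
\end{lemma}

\begin{proof}
Write $t_k=\alpha^{n_k}$ and $G_k(h)=h(t_k)-w_k+E_k(h)$. Along with the returns we construct parameters $h^{(k)}=(h_0^{(k)},R^{(k)})$ with coefficients in $\KK$, such that $h_0^{(k)}\in\Lambda$, $n_{k+1}\in s\NN$, and for $k\ge1$
\begin{equation}\label{eq:ind}
\|h^{(k)}-h^{(k-1)}\|\le\kappa^{\delta_1n_k},\qquad G_j(h^{(k)})=0\quad\text{for }\max(0,k-N)<j\le k.
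\end{equation}
We start with any $h_0^{(0)}\in\Lambda$ and with $R^{(0)}=0$. If $n_1$ is large, all parameters that occur lie in the compact convex set $\operatorname{conv}(\Lambda)\times\{\|R\|\le1\}\subset\mathcal B$. On this set $E_j$ is $C|t_j|^{4g}$-Lipschitz, by Cauchy's estimates and \eqref{eq:scales}.

Suppose that $h^{(k)}$ and the first $k$ returns have been chosen, so that $t=t_{k+1}$ is known. Apply Proposition \ref{prop:targets}(i) at the point $h_0^{(k)}$, with
$$
u=t^gR^{(k)}(t),\qquad r=|t|^{g(1-\eta)}.
$$
Since $|u|\le2|t|^g$, we obtain $w,w'\in\Lambda$ with $|w-h_0^{(k)}|\le r$ and $|w'-w-u|\le C|t|^{g+g\eta\gamma_1}$. Put $h_0^{(k+1)}=w$. By part (ii), choose a return at time $n_{k+1}$ whose value $w_{k+1}$ is within $|t|^{4g}$ of $w'$, and whose arrival time lies in $s\NN$.

Let $j$ range over $\max(0,k+1-N)<j\le k+1$. We claim that
\begin{equation}\label{eq:defect}
|t_j|^{-g}\,|G_j(w,R^{(k)})|\le C|t|^{g\eta\gamma_1}.
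\end{equation}
For $j=k+1$ this follows from the choices just made. For $j\le k$, \eqref{eq:ind} gives $|G_j(w,R^{(k)})|\le2r$, while $|t_j|\ge|t|^{1/\beta_1}=|t|^{1-2\eta}$. This proves the claim.

Let $\Pi_j$ be the Lagrange basis polynomials for these at most $N$ nodes $t_j$. Distinct nodes satisfy $|t_j-t_i|\ge|t_j|/2$, so $\|\Pi_j\|\le C|t_j|^{-N}$. Consider the map
$$
\mathcal T(R)=R^{(k)}-\sum_jt_j^{-g}\Big(G_j(w,R^{(k)})+E_j(w,R)-E_j(w,R^{(k)})\Big)\Pi_j
$$
on polynomials of degree less than $N$ with coefficients in $\KK$. A fixed point $R$ satisfies $G_j(w,R)=0$ for all these $j$. The Lipschitz constant of $\mathcal T$ is at most $C\sum_j|t_j|^{3g-N}\le1/2$. By \eqref{eq:defect} and \eqref{eq:scales},
$$
\|\mathcal T(R^{(k)})-R^{(k)}\|\le C|t|^{g\eta\gamma_1-N}\le C\kappa^{2\delta_1n_{k+1}}.
$$
So $\mathcal T$ has a fixed point $R^{(k+1)}$ within $\kappa^{\delta_1n_{k+1}}$ of $R^{(k)}$. We also have $r\le|t|^{g\eta}\le\kappa^{\delta_1n_{k+1}}$. This completes the induction.

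The parameters $h^{(k)}$ converge to some $h\in\mathcal B$. Since $G_k(h^{(k+N-1)})=0$, we conclude from \eqref{eq:ind} and \eqref{eq:AN} that
\[
|G_k(h)|\le C\|h-h^{(k+N-1)}\|\le C\kappa^{\delta_1n_{k+N}}\le C\kappa^{dAn_k}.\qedhere
\]
\end{proof}

Let $q$ be the polynomial associated with this $h$. It is real if $\KK=\RR$. Since $h_0\ne0$, the rate of $F$ is $\kappa\in W$. Define the vertical disks
$$
D_k=\{\alpha^{n_k}\}\times B(x_0,\kappa^{An_k}).
$$

\begin{lemma}\label{lem:nested}
If $n_1$ is large, then $F^{n_{k+1}-n_k}(D_k)\subset D_{k+1}$ for all $k$, and the orbit of $D_1$ is bounded.
\end{lemma}

\begin{proof}
If $|z-x_0|<\kappa^{An_k}$, then $|f_{n_k}(z)-f_{n_k}(x_0)|\le C\kappa^{dAn_k}$. By Lemmas \ref{lem:connect} and \ref{lem:induct}, the point $f_{n_k}(z)$ is therefore within $C\kappa^{dAn_k}$ of a point whose orbit stays within distance $1$ of $J$ and reaches $x_0$ at time $n_{k+1}$. Until that time, \eqref{eq:AN} shows that the distance between the two orbits is at most
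\[
CL^{dn_k}\kappa^{dAn_k}<\kappa^{A\beta_2n_k}\le\kappa^{An_{k+1}}<1.\qedhere
\]
\end{proof}

By Lemma \ref{lem:wander}, $D_1$ is a wandering Fatou disk. Its orbit accumulates at $(0,x_0)$, and hence at every point of the forward orbit of $(0,x_0)$. This proves Theorems \ref{thm:main} and \ref{thm:real}. \qed

\section{No disks below the threshold}

In this section the critical points of $p$ satisfy the hypothesis of Theorem \ref{thm:sharp}. We start with a one-dimensional estimate of a standard kind.

\begin{lemma}\label{lem:free}
There is a $c_0>0$ such that for every small $\delta>0$ there is an integer $M$ with the following property. For each $z\in J$, either $|(p^M)'(z)|\ge4$, or there are $i<M$ and a critical point $c\in J$ with $|p^i(z)-c|<\delta$ and $|(p^i)'(z)|\ge c_0$.
\end{lemma}

\begin{proof}
We use the constants of Theorem \ref{thm:shrink}, and a Lipschitz constant $L\ge2$ for $p$ on the $1$-neighborhood of $J$. Let $j_0$ be minimal with $C\xi^{j_0}<\delta$, and put $r_1=r_0L^{-j_0}$. For $y\in J$, the disk $B(y,r_1)$ is mapped by $p^{j_0}$ into $B(p^{j_0}(y),r_0)$. So the components of its preimage under $p^j$ have diameter less than $\delta\xi^j$. Let $M$ be minimal with $\xi^M\le r_1/4$. Then $M\le A\log(1/\delta)$ for a constant $A$.

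Suppose that $z,\dots,p^{M-1}(z)$ all have distance at least $\delta$ from the critical points. Then $B(p^M(z),r_1)$ pulls back univalently to $z$, and Cauchy's estimate gives $|(p^M)'(z)|\ge4$.

Otherwise $|p^i(z)-c|<\delta$ for some $i<M$ and some critical point $c$, which lies in $J$ if $\delta$ is small. Fix $\eta>0$ with $\eta A\le1/2$ and $e^\eta\xi\le1$. By \eqref{eq:slow}, applied to each critical point in $J$, there is a constant $0<r_2<r_0$ such that $B(c,r_2e^{-\eta i})$ contains no critical value of $p^i$. The radius of this disk is at least $r_2\delta^{1/2}\ge2\delta$. Cauchy's estimate for the inverse branch now gives
\[
|(p^i)'(z)|\ge\frac{r_2e^{-\eta i}}{2C\xi^i}\ge\frac{r_2}{2C}.\qedhere
\]
\end{proof}

Now suppose that $F$, of any rate $\kappa$, has a wandering Fatou disk. Take a smaller closed disk, let $Y_n\subset\CC$ be the second coordinate of its $n$-th image, and put $s_n=\diam Y_n>0$. The Fatou set of $p$ consists of attracting basins, and the corresponding basins of $F$ are open. Hence the sets $Y_n$ approach $J$ uniformly. As $J$ has no interior, Montel's theorem gives $s_n\to0$.

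Fix a small $\ep\le1/(9\deg p)$, and then a small $\delta$. We only consider large times $n$. Suppose that $Y_n\subset B(c,2\delta)$ for a critical point $c\in J$. Write $d=d_c$ and $\theta=\chi(c)^{-1}\log(1/\kappa)$, and put $r=\max_{Y_n}|z-c|$.

The set $Y_n$ is connected and $s_n\le2r$. So it contains two points whose distance is a small fixed multiple of $s_n$, one of them at distance $r$ from $c$. Therefore $s_{n+1}$ is at least a constant times $r^{d-1}s_n$. We can apply Lemma \ref{lem:bind} to the points of $Y_{n+1}$, with $\Delta=C\max(r^d,\kappa^n)$. This gives
$$
s_{n'}\ge\Delta^{-1+2\ep}r^{d-1}s_n,\qquad n'=n+1+\big\lfloor(1-\ep)\chi(c)^{-1}\log(1/\Delta)\big\rfloor.
$$
We call the time interval $[n,n']$ a \emph{passage}. It is \emph{deep} if $r^d<\kappa^{(1+\ep)n}$. If it is not deep, then $\Delta\le Cr^{d/(1+\ep)}$, and we get
\begin{equation}\label{eq:shallow}
s_{n'}\ge r^{-1/2}s_n,\qquad n'-n\le C\log(1/r).
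\end{equation}
If it is deep, then $\Delta=C\kappa^n$, and we get
\begin{equation}\label{eq:deep}
s_{n'}\ge\kappa^{-n/2}s_n^d,\qquad(1+(1-2\ep)\theta)n\le n'\le(1+\theta)n.
\end{equation}

Since $f_n\to p$, Lemma \ref{lem:free} gives two possibilities at each large time $n$. Either $s_{n+M}\ge2s_n$, or a passage starts at a time $n+i<n+M$ with $s_{n+i}\ge c_0s_n/2$. We accordingly divide time into consecutive \emph{blocks}. A block consists either of $M$ iterates that double the diameter, or of fewer than $M$ iterates followed by a passage. By \eqref{eq:shallow}, a block of length $l$ without a deep passage multiplies the diameter by at least $e^{c'l}$, for a constant $c'>0$. As $s_n\to0$, there must be infinitely many deep passages.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The hypothesis says that $1+\theta>d$ at every critical point in $J$. Choose $\ep$ so small that $n'\ge dn$ in \eqref{eq:deep}. Consider the positive numbers $y_n=n^{-1}\log(1/s_n)$. They decrease over each block without a deep passage. In the other blocks, the iterates before the passage increase $y_n$ by at most $O(1/n)$, while \eqref{eq:deep} gives
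$$
y_{n'}\le y_n-\frac{\log(1/\kappa)}{2(1+\theta)}.
$$
This cannot happen infinitely often. Hence there is no wandering Fatou disk.
\end{proof}

The same decomposition shows that the condition on $\alpha$ in Theorem \ref{thm:main} cannot simply be removed.

\begin{prop}\label{prop:arg}
If $p(z)=z^2-2$ and $F$ has a wandering Fatou disk, then $\arg\alpha\in\pi\mathbb Q$.
\end{prop}

\begin{proof}
The disk lies in a fiber with $t_0\ne0$, since $J=[-2,2]$ has no interior. Let $n_1<n_2<\cdots$ be the starting times of the deep passages, and put $\rho_k=\log(1/s_{n_k})$. By \eqref{eq:deep}, the $n_k$ grow at least geometrically, and $\rho_{k+1}\le2\rho_k+C$. Between deep passages the diameter grows exponentially, so $n_{k+1}\le C(n_k+\rho_k)$. It follows that $n_{k+1}\le n_k^C$ for some constant $C$.

Let $n=n_k$ and $m=\lfloor0.9\,\theta n\rfloor$, and take $z\in Y_{n+1+m}$. Here $M_j=-4^j$ for $j\ge1$, so $T(\zeta)=(4-2\zeta)/(4-\zeta)$ has no zeros in the unit disk. Since the passage is deep, Lemma \ref{lem:bind} gives
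$$
z-2=-4^m\alpha^{\nu n}\big(K+O(e^{-\gamma n})\big)
$$
with constants $K\ne0$ and $\gamma>0$. The modulus of $4^m\alpha^{\nu n}$ is comparable to $\kappa^{n/10}$.

We claim that $|\im z|\le\kappa^{n/5}$. Otherwise the substitution $z=\zeta+1/\zeta$ shows that the $p$-orbit of $z$ first leaves $B(0,4)$ after $j$ steps, where $2^j=O(\kappa^{-n/5})$. At that time the perturbed orbit differs from it by $O(10^j\kappa^n)=o(1)$. This is impossible, because the sets $Y_n$ approach $J$.

So the argument of $K\alpha^{\nu n_k}$ is exponentially close to $\pi\ZZ$. Put $\omega=\nu\arg(\alpha)/\pi$ and $m_k=n_{k+1}-n_k$. Then there are integers $j_k$ and $\gamma'>0$ with $|m_k\omega-j_k|=O(e^{-\gamma'n_k})$. Both $m_k$ and $m_{k+1}$ are bounded by a power of $n_k$. Hence the integer $j_km_{k+1}-j_{k+1}m_k$ vanishes for large $k$. The fractions $j_k/m_k$ are thus eventually constant, and they converge to $\omega$. Therefore $\omega$ is rational.
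\end{proof}

\end{document}
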